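\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode,float}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\newcommand{\CWF}{C_{\mathrm{WF}}}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
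\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title{Feedback Capacity of MIMO Gaussian Channels with Memory: Optimal Schalkwijk--Kailath Schemes and Exact Multiuser Sum Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multi-antenna (MIMO) Gaussian channels with noiseless feedback whose memory has a finite-dimensional state. For scalar channels with stationary colored noise, Fay and Sabag showed that the optimal input has no feedback-independent component, and deduced that a Schalkwijk--Kailath (SK) scheme is optimal. They left MIMO channels and nonstationary noise open. We prove that a time-invariant SK scheme achieves the feedback capacity in all these cases, even though the component need not vanish. For almost every channel with more outputs than inputs, the component has full rank above a power threshold, and there the feedback capacity is given by a water-filling formula. We then show that separate transmitters can reproduce the optimal input statistics exactly. This determines the feedback sum capacity of the Gaussian multiple-access channel with memory, for any number of users, for almost every such channel and all powers above a threshold. It equals the capacity under full cooperation. The same holds for the transposed broadcast channel.
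\end{abstract}

\section{Introduction}
We study the Gaussian channel with memory
\begin{equation}\label{eq:channel}
 \s_{i+1}=A\s_i+B\x_i,\qquad \y_i=C\s_i+D\x_i+\e_i,\qquad \s_1=0,
\end{equation}
with input $\x_i\in\mathbb R^m$, output $\y_i\in\mathbb R^p$, state $\s_i\in\mathbb R^d$, and i.i.d.\ noise $\e_i\sim\mathcal N(0,I)$. The input $\x_i$ is a function of a uniform message and of $\y^{i-1}$, subject to $\frac1n\sum_{i=1}^n\E\|\x_i\|^2\le P$ with $P>0$. The feedback capacity is denoted by $\CFB(P)$. The model covers intersymbol interference and, after whitening, additive state-space noise, stationary or not.

\subsection{Feedback capacity of Gaussian channels with memory}
Cover and Pombra \cite{CP} showed that it suffices to use inputs that are the sum of a causal linear function of the noise and a feedback-independent Gaussian component. For scalar stationary noise, Kim \cite{Kim} obtained a spectral version of their formula and asserted that the second term can be dropped. This assertion underlies the optimality of the Schalkwijk--Kailath (SK) scheme \cite{SK} and its multidimensional versions \cite{Elia,Kim,LiElia}. After a gap was found in its proof \cite{DO}, Fay and Sabag \cite{FS} proved it for rational spectra. Su, Xu, and Han \cite{SXH} proved the resulting capacity formula for all scalar Paley--Wiener spectra.

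For MIMO channels, the feedback capacity is the value of a convex program \cite{SKH}; related programs appear in \cite{Gattami,RE}. An optimizer specifies a covariance matrix $M$ for the feedback-independent component. The SK scheme of \cite{FS} is built on the property $M=0$, and that paper asks when this property holds for MIMO channels and for nonstationary noise.

Much less is known with several users. Ozarow \cite{Ozarow} found the feedback capacity region of the two-user scalar memoryless multiple-access channel (MAC). Jafar and Goldsmith \cite{JG} extended it to two users when either the receiver or both transmitters have a single antenna. The sum capacity of the symmetric scalar memoryless MAC is known for any number of users \cite{Kramer,SGK}. For the MAC with colored noise, Pombra and Cover \cite{PC} and Ordentlich \cite{Ord} gave outer bounds. For the two-user scalar broadcast channel (BC), the feedback sum capacity approaches the capacity with cooperating receivers as $P\to\infty$ \cite{GLSW}. We know of no earlier exact feedback sum capacity for a generic class of MACs or BCs with memory.

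\subsection{Contribution}
Our main result is the exact feedback sum capacity of the $K$-user MAC and BC with memory (Theorem~\ref{thm:multi}). It holds for almost every channel in which the central terminal has more antennas than all users together, at all powers above a finite threshold. In this regime the users lose nothing in sum rate by being separated, and the sum capacity has a closed form.

The result rests on an answer to the question of \cite{FS}. Theorem~\ref{thm:law} bounds the rank of $M$ through the transmission zeros of the channel. It shows that $M\succ0$ at high power exactly when the closed unit disc contains no zero, and it gives the capacity in that case. So component removal fails for almost every channel with more outputs than inputs. This failure is what helps the users: they can spend a bounded part of $M$ on creating the optimal correlations.

The failure does not affect SK optimality. Theorem~\ref{thm:SK} turns \emph{any} optimizer, for \emph{any} channel \eqref{eq:channel} under the standing assumptions, into a capacity-achieving time-invariant SK scheme of dimension at most $d+m$.

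\paragraph*{Notation}
Random vectors are bold, and logarithms are natural. We write $X^*$, $X^\dagger$, and $\rho(X)$ for the conjugate transpose, pseudoinverse, and spectral radius. A matrix is Schur if $\rho(X)<1$. The symbol $\oint$ denotes the average over the unit circle.

\paragraph*{Organization}
Section~\ref{sec:model} sets up the models and the capacity optimization. Section~\ref{sec:main} states the results, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:concl} lists what remains open.

\section{State-space channels and feedback-capacity optimization}\label{sec:model}

\subsection{Channel model and colored noise}
The channel \eqref{eq:channel} depends only on its transfer matrix $G(\lambda)=D+C(\lambda I-A)^{-1}B$. Our standing assumptions are that $G\not\equiv0$, that $\rho(A)\le1$, and, without loss of generality, that $(A,B)$ is controllable and $(A,C)$ is observable.

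To include colored noise, consider the output $\Lambda\x_i+\z_i$. As in \cite{FS}, take the noise in steady-state observer form with a known initial state,
\[
 \hat\s_{i+1}=F\hat\s_i+K_p\Psi^{1/2}\e_i,\qquad \z_i=H\hat\s_i+\Psi^{1/2}\e_i,
\]
where $\Psi\succ0$ and $\rho(F-K_pH)\le1$. The matrix $F$ may be unstable. The whitening filter is causal and causally invertible. Applying it to the output gives \eqref{eq:channel} with
\begin{equation}\label{eq:whiten}
 (A,B,C,D)=(F-K_pH,\ -K_p\Lambda,\ \Psi^{-1/2}H,\ \Psi^{-1/2}\Lambda),
\end{equation}
which we reduce to a minimal realization if necessary.

\subsection{Capacity optimization}
Put $\bar A=(B\ \ A)$, $\bar C=(D\ \ C)$, and $E=(0\ \ I_d)$. These matrices act on vectors $q=(x,s)$. For a symmetric matrix $Q$, write
\[
 Q=\begin{pmatrix}\Pi&\Gamma\\ \Gamma^\top&\Sigma\end{pmatrix},\qquad \Psi_Y(Q):=I+\bar CQ\bar C^\top .
\]
When $\Psi_Y(Q)\succ0$, define the Riccati map
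\begin{align}
 \Ric(Q)&:=\bar AQ\bar A^\top-\bar AQ\bar C^\top\Psi_Y(Q)^{-1}\bar CQ\bar A^\top\nonumber\\
 &=\min_L\ \big\{(\bar A-L\bar C)Q(\bar A-L\bar C)^\top+LL^\top\big\}.\label{eq:ric}
\end{align}
The minimum is in the semidefinite order, so $\Ric$ is monotone and concave. We call $Q$ \emph{admissible} if $\Psi_Y(Q)\succ0$ and $\Sigma\preceq\Ric(Q)$, and \emph{tight} if in addition $\Sigma=\Ric(Q)$. In these coordinates the formula of \cite{SKH} reads
\begin{equation}\label{eq:prog}
 \CFB(P)=\max\big\{\tfrac12\log\det\Psi_Y(Q):\ Q\succeq0\text{ admissible},\ \Tr\Pi\le P\big\}.
\end{equation}
We do not need to assume \eqref{eq:prog}, since Lemma~\ref{lem:converse} and the proof of Theorem~\ref{thm:SK} give both directions. The feedback-independent component has covariance $M:=\Pi-\Gamma\Sigma^\dagger\Gamma^\top$.

\subsection{Zeros and the water-filling matrix}
For $\lambda\in\mathbb C$, let
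\[
 \mathcal Z_\lambda:=\{q\in\mathbb C^{m+d}:\ \bar Aq=\lambda Eq,\ \bar Cq=0\},\qquad \gamma:=\max_{|\lambda|\le1}\dim\mathcal Z_\lambda .
\]
The number $\lambda$ is a \emph{zero} of the channel if $\mathcal Z_\lambda\ne\{0\}$. If \eqref{eq:whiten} is minimal and $\Lambda$ is invertible, then $\dim\mathcal Z_\lambda=\dim\ker(\lambda I-F)$.

Let $s^\top\Omega s$ be the infimum of $\sum_i\|Cs_i+Dx_i\|^2$ over finite input sequences that steer the state from $s$ to $0$. Bellman's equation for this linear-quadratic problem is the algebraic Riccati equation
\begin{equation}\label{eq:bellman}
 s^\top\Omega s=\min_x\,\binom xs^{\!\top} N\binom xs,\qquad N:=\bar C^\top\bar C+\bar A^\top\Omega\bar A .
\end{equation}
If $\gamma=0$, then $N\succ0$ by Lemma~\ref{lem:identity}, and we define
\[
 \Theta=\begin{pmatrix}\Theta_{xx}&\Theta_{xs}\\ \Theta_{xs}^\top&\Theta_{ss}\end{pmatrix}:=N^{-1}.
\]
This matrix does not depend on $P$. It takes the place of the noise floor in water-filling.

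\subsection{Multiple-access and broadcast channels}
Split the $m$ inputs into $K$ blocks of sizes $m_1,\ldots,m_K$. For a set $\cS$ of users, let $G_\cS$ consist of the corresponding columns of $G$. Let $\Theta_{jk}$ be the $(j,k)$ block of $\Theta_{xx}$.

In the \emph{MAC}, user $k$ chooses its block $\x_{k,i}$ as a function of its own message and $\y^{i-1}$, with average power $P_k$. The messages are independent, and the receiver decodes all of them. In the \emph{BC}, one transmitter with power $P$ drives the channel with transfer matrix $G^\top$ and unit white noise, and it sees all past outputs. Receiver $k$ sees the $k$th block of the output and decodes its own message.

For these two channels we use the following conditions. They say that zero-forcing is possible and that its errors couple the users.

\begin{assumption}\label{ass:coupled}
\leavevmode
\begin{enumerate}
\item[(a)] $A$ is Schur, $D$ has full column rank, and the channel has no zeros.
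\item[(b)] No off-diagonal block of $\Theta_\infty:=\oint(G^*G)^{-1}$ is the zero matrix.
\item[(c)] There are distinct $\lambda_1,\ldots,\lambda_d$, with $|\lambda_j|>1$ and $I-\lambda_jA$ invertible, and vectors $u_j\in\mathbb C^m$ whose $K$ blocks are all nonzero, such that $G(1/\lambda_j)^\top G(\lambda_j)u_j=0$.
\end{enumerate}
\end{assumption}

\section{Main results}\label{sec:main}
We begin with the structure of the optimizers. The SK scheme and the multiuser capacities follow.

\begin{theorem}[Optimal input law]\label{thm:law}
Let $Q$ be any optimizer of \eqref{eq:prog}.
\begin{enumerate}
\item[(i)] $\rank M\le m-\gamma$. In particular, if $\gamma=m$, then $M=0$ at every power.
\item[(ii)] If $\gamma=0$, then the optimizer is unique, and there is a finite $P^\star\ge0$ such that $M\succ0$ if and only if $P>P^\star$. Moreover,
\begin{equation}\label{eq:WF}
 \CFB(P)\le\CWF(P):=\frac12\oint\log\det G^*G+\frac m2\log\mu,\qquad \mu:=\frac{P+\Tr\Theta_{xx}}m,
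\end{equation}
with equality if and only if $P\ge P^\star$. In that range, $\Pi=\mu I-\Theta_{xx}$ and $\Gamma=-\Theta_{xs}$.
\end{enumerate}
\end{theorem}

For a single input and any number of outputs, $\gamma\in\{0,1\}$, so the theorem decides completely when $M=0$. For a scalar channel with a minimal noise model, $M=0$ at all powers if and only if $F$ has an eigenvalue in the closed unit disc. The stationary nonwhite case is \cite[Thm.~1]{FS}. For scalar unstable first-order autoregressive noise, a rate of the form \eqref{eq:WF} was found in \cite{KCL}.

\begin{example}[AR(1) noise with a second antenna]
Let the outputs be $\x_i+\z_{1,i}$ and $\z_{2,i}$, where
\[
 \z_{1,i}=-a\z_{1,i-1}+\e_{1,i},\qquad \z_{2,i}=-b\z_{1,i-1}+\e_{2,i},\qquad 0<|a|<1 .
\]
Then $G=(1+a/\lambda,\ b/\lambda)^\top$. If $b=0$, then $\gamma=1$ and $M=0$. For every $b\ne0$ we have $\gamma=0$. At high power, therefore, $M>0$ and
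\[
 \CFB(P)=\frac12\log\Big(\kappa P+\frac{a^2+b^2}{\kappa-1}\Big),
\]
where $\kappa=1+\Omega$ is the larger root of $\kappa^2-(1+a^2+b^2)\kappa+a^2=0$.
\end{example}

\subsection{Capacity-achieving SK scheme}
When $M\ne0$, the optimal input law calls for fresh Gaussian randomness at each step. The law also discards randomness at each step: the part of the decoder's error that does not enter the next state is never used again. The two have the same dimension. The scheme below uses the discarded part in place of the fresh one.

\underline{Scheme parameters:} Factor an optimizer as $Q=VV^\top$, where $V=\binom{V_x}{V_s}$ has full column rank $r\le m+d$. Put $W:=\bar CV$. Every optimizer is tight (Lemma~\ref{lem:opt}), which means
\[
 V_sV_s^\top=\bar AV(I+W^\top W)^{-1}V^\top\bar A^\top .
\]
Hence there is an orthogonal $r\times r$ matrix $O$ with $V_sO=\bar AV(I+W^\top W)^{-1/2}$. Set $J:=O(I+W^\top W)^{1/2}$ and $L:=J^{-\top}W^\top$. Then
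\begin{equation}\label{eq:J}
 V_sJ=\bar AV,\qquad J^\top J=I+W^\top W .
\end{equation}
For a small $\varepsilon>0$, the messages are the points $a\in e^{\varepsilon n}\mathbb Z^r$ with $\|J^{-(n-d)}a\|\le1$.

\begin{algorithm}[H]
\caption{SK scheme for MIMO channels with memory}\label{alg:SK}
\begin{algorithmic}[1]
\State \textbf{Embedding:} The encoder sets $\w_{d+1}\gets J^{-(n-d)}a$ and sends the least-energy $\x^d$ that gives $\s_{d+1}=V_s\w_{d+1}$.
\State \textbf{Refinement:} $\bar\s_{d+1}\gets0$, $\bu_{d+1}\gets0$.
\For{$i=d+1,\ldots,n$}
 \State The encoder sends $\x_i=V_x\w_i$.
 \State Both terminals form $\tilde\y_i=\y_i-C\bar\s_i$ and $\bar\s_{i+1}=A\bar\s_i+V_sL\tilde\y_i$.
 \State The encoder sets $\w_{i+1}=J\w_i-L\tilde\y_i$, and the decoder sets $\bu_{i+1}=J\bu_i+L\tilde\y_i$.
\EndFor
\State \textbf{Decision:} Round $\bu_{n+1}$ to the nearest point of $e^{\varepsilon n}\mathbb Z^r$.
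\end{algorithmic}
\end{algorithm}

\begin{theorem}[SK optimality]\label{thm:SK}
For every channel \eqref{eq:channel} under the standing assumptions and every $R<\CFB(P)$, Algorithm~\ref{alg:SK}, with small enough $\varepsilon$ and a bounded number of added idle uses, meets the power constraint and achieves rate $R$. Its maximal error probability decays doubly exponentially in $n$.
\end{theorem}

\subsection{Sum capacity of the MAC and the BC}
For powers $P_1,\ldots,P_K$ and a nonempty set $\cS$ of users, define
\begin{equation}\label{eq:cS}
 \mu_k:=\frac{P_k+\Tr\Theta_{kk}}{m_k},\qquad c_\cS:=\frac12\oint\log\det G_\cS^*G_\cS+\sum_{k\in\cS}\frac{m_k}2\log\mu_k .
\end{equation}
Write $R_\cS=\sum_{k\in\cS}R_k$, $[K]=\{1,\ldots,K\}$, and $P_{\min}=\min_kP_k$.

\begin{theorem}[Multiuser sum capacity]\label{thm:multi}
Under Assumption~\ref{ass:coupled}, there are finite constants $P_0$ and $\beta$, depending only on the channel, with the following properties.
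\begin{enumerate}
\item[(i)] If $P_{\min}\ge P_0$, the feedback sum capacity of the MAC is exactly $c_{[K]}$. This is also the feedback capacity when the transmitters are merged and keep their $K$ power constraints.
\item[(ii)] If $P_{\min}\ge P_0$, the MAC capacity region contains every nonnegative tuple with $R_{[K]}\le c_{[K]}$ and $R_\cS\le c_\cS-\beta/P_{\min}$ for all proper $\cS$. Every tuple in the region satisfies $R_\cS\le c_\cS+\beta/P_{\min}$.
\item[(iii)] If $P\ge P_0$, the feedback sum capacity of the BC is exactly $\CWF(P)$. This is also the feedback capacity when the receivers are merged.
\end{enumerate}
\end{theorem}

Part (ii) identifies the dominant face of the MAC region exactly, apart from a strip of width $O(1/P_{\min})$ along its edges.

\begin{proposition}[Genericity]\label{prop:generic}
If $p>m$, then Lebesgue-almost every $(A,B,C,D)$ with Schur $A$ is minimal and satisfies Assumption~\ref{ass:coupled}. For memoryless channels ($d=0$), the same is true when $p\ge m$.
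\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Basic properties of the optimization}

\begin{lemma}[Converse]\label{lem:converse}
Suppose that the inputs have finite second moments and that $\e_i$ is independent of $(\x^i,\e^{i-1})$. Let $Q_i$ be the error covariance of the best affine estimate of $(\x_i,\s_i)$ from $\y^{i-1}$. Then $\Sigma_{i+1}=\Ric(Q_i)$, the average $\bar Q=\frac1n\sum_{i=1}^nQ_i$ is admissible, and
\[
 h(\y^n)-h(\e^n)\le\frac12\sum_{i=1}^n\log\det\Psi_Y(Q_i)\le\frac n2\log\det\Psi_Y(\bar Q).
\]
The first inequality is an equality if inputs and noise are jointly Gaussian.
\end{lemma}
\begin{proof}
The linear innovation of $\y_i$ has covariance $\Psi_Y(Q_i)$, which gives the first inequality and its equality case. Projecting $\s_{i+1}$ on this innovation gives $\Sigma_{i+1}=\Ric(Q_i)$. Since $\Sigma_1=0$, concavity yields $\bar\Sigma\preceq\frac1n\sum_i\Ric(Q_i)\preceq\Ric(\bar Q)$. The second inequality is the concavity of $\log\det$.
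\end{proof}

The mutual information between the message and $\y^n$ is $h(\y^n)-h(\e^n)$. By Fano's inequality, the maximum in \eqref{eq:prog} is therefore an upper bound on $\CFB(P)$. Part (i) of the next lemma is a matrix version of \cite[Lem.~2]{FS}, and part (iii) adapts a perturbation used there.

\begin{lemma}[Optimizers]\label{lem:opt}
\leavevmode
\begin{enumerate}
\item[(i)] For every admissible $Q$ there is a tight $Q^\star\succeq Q$ with the same $\Pi$ and $\Gamma$.
\item[(ii)] The feasible set of \eqref{eq:prog} is compact. Every optimizer is tight and has $\Tr\Pi=P$.
\item[(iii)] If $Q$ is an optimizer and $|\lambda|\le1$, then the complex range of $Q$ meets $\mathcal Z_\lambda$ only at $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Keep $\Pi,\Gamma$ fixed and repeatedly replace $\Sigma$ by $\Ric(Q)$. The iterates increase by monotonicity. They are bounded, as we see by choosing $L$ in \eqref{eq:ric} so that $A-LC$ is Schur. The limit is tight.

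(ii) For $Q\succeq0$ and $\delta>0$ we have $Q\preceq\diag((1+\delta^{-1})\Pi,(1+\delta)\Sigma)$. With the same $L$ and small $\delta$, the constraint $\Sigma\preceq\Ric(Q)$ then bounds $\Sigma$ in terms of $P$. This proves compactness.

Let $Q$ be optimal, and write $Q^\star=Q+E^\top ZE$ with $Z\succeq0$. The objective cannot increase, so $CZ=0$. Then $\Ric(Q^\star)=\Ric(Q)+AZA^\top$, and hence $Z\succeq AZA^\top$. Thus $\Range Z$ is an $A$-invariant subspace of $\ker C$. Observability gives $Z=0$.

If $\Tr\Pi<P$, then $Q+\delta\diag(I,0)$ is also optimal for small $\delta>0$, which forces $D=0$. Both optimizers are tight, which then forces $B=0$. This contradicts $G\not\equiv0$.

(iii) Suppose $q=(x,s)\ne0$ lies in both spaces. Observability gives $x\ne0$. Put $Z=\operatorname{Re}(qq^*)$. For small $\delta>0$, the matrix $Q-\delta Z$ is positive semidefinite. Since $\bar CZ=0$, it has the same $\Psi_Y$ as $Q$, and $\Ric-\Sigma$ changes by $\delta(1-|\lambda|^2)EZE^\top\succeq0$. So it is an optimizer with power $P-\delta\|x\|^2$, contradicting (ii).
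\end{proof}

\subsection{Proof of Theorem~\ref{thm:SK}}
If $Jv=\lambda v$ with $v\neq0$, then \eqref{eq:J} gives $(|\lambda|^2-1)\|v\|^2=\|Wv\|^2$. If $|\lambda|\le1$, then $Wv=0$, so $Vv$ is a nonzero element of $\mathcal Z_\lambda$. Lemma~\ref{lem:opt}(iii) excludes this. Hence all eigenvalues of $J$ lie outside the unit circle. Also,
\[
 \log|\det J|=\tfrac12\log\det(I+W^\top W)=\tfrac12\log\det\Psi_Y(Q).
\]

The embedding is possible with bounded energy by controllability. Using $V_sJ=AV_s+BV_x$, induction shows that
\begin{equation}\label{eq:invariants}
 \s_i=\bar\s_i+V_s\w_i,\qquad \tilde\y_i=W\w_i+\e_i,\qquad \bu_i+\w_i=J^{\,i-d-1}\w_{d+1}.
\end{equation}
By \eqref{eq:J}, $J-LW=J^{-\top}$ and $J^{-\top}J^{-1}+LL^\top=I$. Therefore
\begin{equation}\label{eq:w}
 \w_{i+1}=J^{-\top}\w_i-L\e_i ,
\end{equation}
and, given the message, $\w_i$ is Gaussian with $\E[\w_i\w_i^\top]\preceq I$ for all $i>d$. It follows that $\E\|\x_i\|^2\le\Tr V_xV_x^\top=P$. A bounded number of idle uses pays for the embedding.

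By \eqref{eq:invariants}, $\bu_{n+1}=a-\w_{n+1}$. For large $n$, the error probability is thus at most $2r\exp\{-\frac12(\frac12e^{\varepsilon n}-1)^2\}$ for every message.

Finally, take $e^{\varepsilon}$ smaller than all eigenvalue moduli of $J$. The image of the unit ball under $J^{n-d}$ is then an ellipsoid whose shortest axis is exponentially larger than the lattice spacing. The number of lattice points in it is at least a constant times $|\det J|^{n-d}e^{-r\varepsilon n}$. The limiting rate is at least $\log|\det J|-r\varepsilon$, which matches the converse as $\varepsilon\to0$. \qed

\begin{remark}
By \eqref{eq:w}, the stationary input is a strictly causal filtering of the noise, with a filter of order at most $d+m$. So Kim's spectral form of component removal holds for all these channels, even when $M\neq0$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:law}}
Put $\mathsf S=\binom{\bar A}{\bar C}$ and $\mathsf E=\binom E0$. Part (ii) relies on the following determinant identity.

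\begin{lemma}\label{lem:identity}
Let $\gamma=0$. Then $\mathsf S$ has a left inverse $\mathsf T$ such that $\mathsf T\mathsf E$ is Schur, and $N\succ0$. For every symmetric $Q$ with $\Psi_Y(Q)\succ0$,
\begin{equation}\label{eq:identity}
 \det\Psi_Y(Q)\,\det\big(\Ric(Q)+\Theta_{ss}\big)=\det(Q+\Theta)\,\exp\oint\log\det G^*G .
\end{equation}
\end{lemma}
\begin{proof}
Since $\mathcal Z_0=\{0\}$, the matrix $\mathsf S$ is injective. The pair $(\mathsf S^\dagger\mathsf E,(I-\mathsf S\mathsf S^\dagger)\mathsf E)$ is detectable: an unobservable eigenvector with eigenvalue $\zeta$, $|\zeta|\ge1$, would satisfy $\mathsf Eq=\zeta\mathsf Sq$ and lie in $\mathcal Z_{1/\zeta}$. Hence $\mathsf T=\mathsf S^\dagger+X(I-\mathsf S\mathsf S^\dagger)$ has the required property for a suitable $X$.

A noiseless trajectory $q_i=(x_i,s_i)$ with outputs $y_i$ satisfies $q_i=\mathsf T\mathsf Eq_{i+1}+\mathsf T\binom0{y_i}$. If it is eventually zero, then $\|q_1\|^2$ is at most a constant times $\sum_i\|y_i\|^2$. The infimum of this sum for a given $q_1$ is $q_1^\top Nq_1$. Thus $N\succ0$. By \eqref{eq:bellman}, $\Omega=\Theta_{ss}^{-1}$ and $\det N=\det N_{xx}\det\Omega$.

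For $Q=VV^\top$ and $W=\bar CV$,
\[
 \det(I+QN)=\det\big(I+W^\top W+V^\top\bar A^\top\Omega\bar AV\big)=\det\Psi_Y(Q)\,\det\big(I+\Ric(Q)\Omega\big).
\]
Both sides are rational in $Q$, so the identity extends to all symmetric $Q$ with $\Psi_Y(Q)\succ0$. Dividing by $\det\Omega$ gives \eqref{eq:identity} with $\det N_{xx}$ as the last factor.

It remains to evaluate $\det N_{xx}$. With $F_0=N_{xx}^{-1}N_{xs}$, completing the square gives
\[
 \|\bar Cq\|^2+(\bar Aq)^*\Omega(\bar Aq)-s^*\Omega s=(x+F_0s)^*N_{xx}(x+F_0s).
\]
The choice $x=-F_0s$ shows that $\rho(A-BF_0)\le1$. The choice $s=(\lambda I-A)^{-1}Bx$ with $|\lambda|=1$ shows that $G^*G=U^*N_{xx}U$, where $U=I+F_0(\lambda I-A)^{-1}B$. Now $\det U=\det(\lambda I-A+BF_0)/\det(\lambda I-A)$ is a ratio of monic polynomials with all roots in the closed unit disc. Jensen's formula gives $\oint\log|\det U|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
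(i) We have $\rank Q=\rank\Sigma+\rank M$. By \eqref{eq:J}, $\bar A-\lambda E$ maps $\Range Q$ into $\Range\Sigma$. So the complex range of $Q$ meets $\ker(\bar A-\lambda E)$ in a subspace of dimension at least $\rank M$. This kernel has dimension $m$ by controllability, and it contains $\mathcal Z_\lambda$. For $|\lambda|\le1$, Lemma~\ref{lem:opt}(iii) gives $\rank M+\dim\mathcal Z_\lambda\le m$.

(ii) \emph{Upper bound.} Call $Q$ \emph{flat at level} $\nu>0$ if $Q+\Theta=\diag(\nu I,X)$ for some $X\succ0$. For admissible $Q\succeq0$, \eqref{eq:identity} and Fischer's inequality give
\begin{equation}\label{eq:fischer}
 \log\det\Psi_Y(Q)\le\oint\log\det G^*G+\log\det(\Pi+\Theta_{xx}).
\end{equation}
The arithmetic--geometric mean inequality now gives \eqref{eq:WF}. A feasible $Q$ attains $\CWF(P)$ if and only if it is tight and flat at level $\mu$.

\emph{The threshold.} Let $\mathcal U$ be the set of levels at which an admissible flat $Q\succeq0$ exists. By Lemma~\ref{lem:opt}(i), equality holds in \eqref{eq:WF} if and only if $\mu\in\mathcal U$. The set $\mathcal U$ is closed by compactness. It is closed upward, because adding a positive multiple of $\diag(I,0)$ preserves admissibility.

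To see that $\mathcal U$ is nonempty, choose $F_1$ so that all eigenvalues of $A_1=A+BF_1$ lie outside the unit circle. Choose $X\succ0$ with $A_1XA_1^\top\succ X$, and put $Q_0=\delta\binom{F_1}IX\binom{F_1}I^{\!\top}$. For small $\delta>0$,
\[
 \Ric(Q_0)=\delta A_1XA_1^\top+O(\delta^2)\succ\delta X .
\]
At a high enough level, the flat matrix with $\Sigma=\Ric(Q_0)$ therefore dominates $Q_0$. It is then positive semidefinite and admissible. So $\mathcal U=[\mu^\star,\infty)$, and we set $P^\star=m\mu^\star-\Tr\Theta_{xx}$.

\emph{Uniqueness.} The affine matrix function
\[
 \mathcal L(Q):=\mathsf SQ\mathsf S^\top-\mathsf EQ\mathsf E^\top+\diag(0,I_p)
\]
has lower-right block $\Psi_Y(Q)$, with Schur complement $\Ric(Q)-\Sigma$. Thus, at a tight $Q$, it is positive semidefinite of rank $p$. Let $Q_1,Q_2$ be optimizers. They have the same $\Psi_Y$ by strict concavity, and their midpoint is also tight. Hence $\mathcal L(Q_1)$ and $\mathcal L(Q_2)$ have the same range and the same invertible lower-right block, so they are equal. Then $\Delta=Q_1-Q_2$ satisfies $\Delta=(\mathsf T\mathsf E)\Delta(\mathsf T\mathsf E)^\top$, which gives $\Delta=0$.

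\emph{The matrix $M$.} Let $P>P^\star$. Add $(\mu-\mu^\star)\diag(I,0)$ to a positive semidefinite admissible flat matrix at level $\mu^\star$, and tighten the sum. The result is the optimizer, and it has $M\succeq(\mu-\mu^\star)I$.

Conversely, suppose the optimizer has $M\succ0$. Then $\Range Q=\mathbb R^m\times\Range\Sigma$. Since $\bar A$ maps this space into $\Range\Sigma$, controllability gives $\Sigma\succ0$, and so $Q\succ0$.

We claim that tight flat matrices exist at every level $\nu>0$ if we do not require them to be positive semidefinite. Since $\Theta^{-1}=\mathsf S^\top\diag(\Omega,I)\mathsf S$, we have
\[
 \mathcal L(-\Theta)=\diag(\Omega^{-1},I)-\mathsf S\Theta\mathsf S^\top\succeq0 .
\]
A suitable convex combination of $-\Theta$ and an admissible flat matrix of high level is therefore admissible and flat at level $\nu$. Let $Q_\nu$ be its tightening. This proves the claim.

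For small $t>0$, the matrix $(1-t)Q+tQ_\nu$ is positive definite and admissible. Take $\nu=\mu$. By \eqref{eq:identity}, $Q_\mu$ has objective value $\CWF(P)$, so concavity and the optimality of $Q$ give $\CFB(P)=\CWF(P)$. Hence $Q$ is flat. Now take $\nu<\mu$. The combination is flat at a level below $\mu$, so $P>P^\star$.
\end{proof}

\subsection{Technical lemmas for Theorem~\ref{thm:multi}}
Assumption~\ref{ass:coupled} is in force in this subsection and the next. By \eqref{eq:identity}, the users reach the cooperative bound as soon as they produce the cross-covariances $-\Theta_{jk}$ and $-\Theta_{xs}$. These do not grow with the power. Each user knows the receiver's errors in estimating that user's past inputs, and at high power these errors approach the zero-forcing errors. Lemmas~\ref{lem:ZF} and~\ref{lem:match} show that they suffice to produce the targets exactly. Lemma~\ref{lem:block} converts the resulting input law into codes.

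Let $\mathcal G$ map a square-summable input sequence $(x_i)_{i\le0}$ to its noiseless outputs at times $i\le0$. Let $\Xi x=\sum_{i\le0}A^{-i}Bx_i$ be the resulting state, and put $\mathcal T=\mathcal G^\top\mathcal G$. Let $G_n$ be the block lower-triangular matrix that describes $n$ channel uses. Then $G_n^\top G_n$ is the compression of $\mathcal T$ to the last $n$ times.

\begin{lemma}[Zero-forcing errors]\label{lem:ZF}
There is $c_0>0$ with $\mathcal T\succeq c_0I$. Let $(\bet_i)_{i\le0}$ be a zero-mean Gaussian sequence with covariance $\mathcal T^{-1}$, and put $\bet_s=\Xi\bet$.
\begin{enumerate}
\item[(i)] For each user $k$, some linear function $\mathbf p_k\in\mathbb R^d$ of finitely many $\bet_{k,i}$ satisfies $\E[\mathbf p_k\bet_s^\top]=I$.
\item[(ii)] As $l\to\infty$, $\Cov(\bet_{-l})\to\Theta_\infty$, and the covariance of $\bet_{-l}$ with $\bet_s$ or with any fixed $\bet_i$ tends to zero.
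\end{enumerate}
\end{lemma}
\begin{proof}
Put $A_2=A-BD^\dagger C$ and $C_2=(I-DD^\dagger)C$. The pair $(A_2,C_2)$ is observable because the channel has no zeros. Choose $X$ so that $A_2-XC_2$ is Schur. Noiseless trajectories satisfy
\[
 s_{i+1}=(A_2-XC_2)s_i+\big(BD^\dagger+X(I-DD^\dagger)\big)y_i,\qquad x_i=D^\dagger(y_i-Cs_i).
\]
This is a bounded causal left inverse of $\mathcal G$, so $\mathcal T\succeq c_0I$.

(i) Take $x_i=\lambda^iu$ with $(\lambda,u)=(\lambda_j,u_j)$ from Assumption~\ref{ass:coupled}(c). Then $(\mathcal Gx)_i=\lambda^iG(\lambda)u$. Summing a geometric series gives
\[
 (\mathcal Tx)_i=\lambda^iG(1/\lambda)^\top G(\lambda)u+B^\top(A^\top)^{-i}v,\qquad v=-\lambda(I-\lambda A^\top)^{-1}C^\top G(\lambda)u .
\]
The first term vanishes, so $x=\mathcal T^{-1}\Xi^\top v$. These $d$ exponential sequences are linearly independent. Therefore $\mathcal T^{-1}\Xi^\top$ maps $\mathbb C^d$ bijectively onto their span. In any nontrivial combination of them, the component of user $k$ is a nonzero sequence, since the $\lambda_j$ are distinct and the $k$th blocks of the $u_j$ are nonzero. But $\mathcal T^{-1}\Xi^\top v=\E[\bet\,\bet_s^\top v]$. Hence the columns of the matrices $\E[\bet_s\bet_{k,i}^\top]$, $i\le0$, span $\mathbb R^d$, which proves (i).

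(ii) Let $\mathcal G_\infty$ be convolution by $G$ on $\ell^2(\mathbb Z)$, and let $\mathcal P_l$ be the projection onto times $i\le l$. After a shift by $l$, $\mathcal T$ becomes $\mathcal P_l\mathcal G_\infty^\top\mathcal P_l\mathcal G_\infty\mathcal P_l$. Add $I-\mathcal P_l$ to this operator. The sums are uniformly positive definite and converge strongly to $\mathcal G_\infty^\top\mathcal G_\infty$, so their inverses also converge strongly. The limiting inverse has symbol $(G^*G)^{-1}$, which gives the first claim. The second holds because $\mathcal T^{-1}$ maps $\ell^2$ into $\ell^2$.
\end{proof}

\begin{lemma}[Exact moment matching]\label{lem:match}
There are $\ell,b<\infty$ and $\delta>0$ with the following property. Let $(\tilde\x_{1-\ell},\ldots,\tilde\x_0,\tilde\s)$ have mean zero and covariance within $\delta$ of that of $(\bet_{1-\ell},\ldots,\bet_0,\bet_s)$. Then there is $\bt=(\bt_1,\ldots,\bt_K)\in\mathbb R^m$, where $\bt_k$ is a linear function of $(\tilde\x_{k,i})_{1-\ell\le i\le0}$ with coefficient matrix of norm at most $b$, such that
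\begin{equation}\label{eq:targets}
 \E[\bt\tilde\s^\top]=-\Theta_{xs},\qquad \E[\bt_j\bt_k^\top]=-\Theta_{jk}\quad(j\ne k).
\end{equation}
\end{lemma}
\begin{proof}
We first work with $\bet$. Let $k(a)$ be the user that owns the scalar input $a\in\{1,\ldots,m\}$. A \emph{pair} is a set $\{a,a'\}$ with $a<a'$ and $k(a)\ne k(a')$. Assign a lag $l_{aa'}$ to each pair. By Assumption~\ref{ass:coupled}(b) and Lemma~\ref{lem:ZF}(ii), there are scalar linear functions $\boldsymbol\alpha_{aa'}$ of $\bet_{k(a),-l_{aa'}}$ and $\boldsymbol\beta_{aa'}$ of $\bet_{k(a'),-l_{aa'}}$, with fixed coefficients, whose covariance tends to $1$ as the lag grows.

For parameters $g_a\in\mathbb R^d$ and $h_{aa'}\in\mathbb R$, define the $a$th coordinate of $\bt$ by
\[
 \bt^{(a)}=g_a^\top\mathbf p_{k(a)}+\sum_{a'>a}h_{aa'}\boldsymbol\alpha_{aa'}+\sum_{a'<a}\boldsymbol\beta_{a'a},
\]
where the sums run over pairs. This uses only variables of user $k(a)$. The left-hand sides of \eqref{eq:targets} form a polynomial map $\Phi(g,h)$ of degree at most two, and its coefficients are sums of covariances.

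Choose the lags one after another, each sufficiently large. By Lemma~\ref{lem:ZF}(ii), the variables of one pair are then almost uncorrelated with $\bet_s$, with all $\mathbf p_k$, and with the variables of the other pairs. The only pair that occurs in both $\bt^{(a)}$ and $\bt^{(a')}$ is $\{a,a'\}$. So the coefficients of $\Phi$ can be made arbitrarily close to those of
\[
 \Phi_0(g,h)=\Big((g_a)_a,\ \big(h_{aa'}+g_a^\top\E[\mathbf p_{k(a)}\mathbf p_{k(a')}^\top]\,g_{a'}\big)_{\{a,a'\}}\Big).
\]
The map $\Phi_0$ is bijective and has Jacobian determinant one. By the implicit function theorem, every map whose coefficients lie in some open neighborhood of those of $\Phi_0$ attains the target in \eqref{eq:targets} at a point of a fixed bounded set.

Fix lags for which $\Phi$ lies in this neighborhood, and take $\ell$ large enough to cover all variables used. The coefficients depend continuously on the covariance matrix, so they stay in the neighborhood when $\bet$ is replaced by $(\tilde\x,\tilde\s)$ and $\delta$ is small.
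\end{proof}

A \emph{block scheme} is an input law $\x^n=\bv+\mathcal F\y^n$, where $\mathcal F$ is strictly block lower triangular and the users' parts $\bv_1,\ldots,\bv_K$ are independent zero-mean Gaussian vectors, independent of the noise. The broadcast half of the next lemma is a version with memory of the linear-feedback duality of Belhadj Amor, Steinberg, and Wigger \cite{BSW}. We use the following theorem of \cite{VJG}. On a memoryless BC $\y_k=H_k\x+\e_k$ with unit white noises, dirty-paper coding achieves the capacity region of the MAC $\y=\sum_kH_k^\top\x_k+\e$ with the same total power.

\begin{lemma}[Codes from block schemes]\label{lem:block}
Assume only that $A$ is Schur. Suppose that for each $n$ there is a block scheme in which user $k$ has expected energy at most $nP_k+O(1)$. Then every nonnegative tuple with
\begin{equation}\label{eq:blockrates}
 R_\cS\le\liminf_{n\to\infty}\frac1{2n}\log\det\big(I+G_{n,\cS}\Cov(\bv_\cS)G_{n,\cS}^\top\big)\quad\text{for all }\cS
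\end{equation}
lies in the feedback capacity region of the MAC, and in that of the BC with power $\sum_kP_k$.
\end{lemma}
\begin{proof}
After each block, insert $\lceil\sqrt n\rceil$ idle uses. Then let each transmitter steer its own contribution to the state to zero in $d$ uses. Since $A$ is Schur, this costs $o(1)$ expected energy. The blocks are now independent copies of one channel. The rate loss vanishes as $n\to\infty$, and the power constraints hold strictly for large $n$.

On the MAC, the receiver computes $(I-G_n\mathcal F)\y^n=G_n\bv+\e^n$. This is a memoryless vector MAC from $(\bv_1,\ldots,\bv_K)$, and Gaussian codebooks across blocks achieve \eqref{eq:blockrates}. By the law of large numbers, each user's energy per block, averaged over messages and noise, converges in probability to its ensemble mean. So a single choice of codebooks meets all $K$ power constraints and has small error probability.

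For the BC, put $\phi=\mathcal F(I-G_n\mathcal F)^{-1}$ and $U=I+\phi G_n$. The MAC input is $\x^n=U\bv+\phi\e^n$. Its total energy is
\[
 \sum_k\Tr\big(Y_k\Cov(\bv_k)\big)+\Tr\phi\phi^\top,\qquad Y_k:=(U^\top U)_{kk}\succ0 .
\]
Write $X^\flat$ for the transpose of $X$ with the order of time reversed. Then $G_n^\flat$ describes $n$ uses of $G^\top$, and $\phi^\flat$ is strictly causal. The BC transmitter recovers the past noise from the feedback and sends $\bv'+\phi^\flat\e^n$, where $\bv'$ depends only on the messages. The outputs are $G_n^\flat\bv'+U^\flat\e^n$.

Up to time reversal, receiver $k$ thus has channel matrix $G_{n,k}^\top$ and noise covariance $Y_k$. Apply the theorem of \cite{VJG} with $H_k=Y_k^{-1/2}G_{n,k}^\top$ and dual inputs $Y_k^{1/2}\bv_k$. It gives the same rates with energy $\sum_k\Tr(Y_k\Cov(\bv_k))$ for $\bv'$. The total energy is therefore the same as on the MAC.
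\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}
\emph{Converse for the MAC.} For any code, even with merged transmitters, the matrix $\bar Q$ of Lemma~\ref{lem:converse} satisfies $\Tr\bar\Pi_{kk}\le P_k$. Fischer's inequality and the arithmetic--geometric mean inequality give $\det(\bar\Pi+\Theta_{xx})\le\prod_k\mu_k^{m_k}$. By \eqref{eq:fischer}, $R_{[K]}\le c_{[K]}$.

Given the messages outside $\cS$, the receiver can causally subtract the signals of those users. By Fano's inequality,
\[
 nR_\cS\le h(G_{n,\cS}\x^n_\cS+\e^n)-h(\e^n)+o(n).
\]
Restricting the state to the subspace reachable by $\cS$ gives a minimal realization of $G_\cS$, and it has no zeros. The bound just proved therefore applies to $G_\cS$. It differs from $c_\cS$ only in the constants that replace $\Tr\Theta_{kk}$. Hence $R_\cS\le c_\cS+\beta/P_{\min}$.

\emph{The input law.} Fix $\ell,b,\delta$ from Lemma~\ref{lem:match}. Let
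\[
 \Pi^\star:=\diag(\mu_1I,\ldots,\mu_KI)-\Theta_{xx},\qquad\text{so that }\Tr\Pi^\star_{kk}=P_k .
\]
We define jointly Gaussian inputs $\x_{k,i}=\bt_{k,i}+\bmm_{k,i}$, where the vectors $\bmm_{k,i}\sim\mathcal N(0,M_{k,i})$ are independent of each other and of the noise.

For $i\le n_0$, take $\bt_{k,i}=0$ and $M_{k,i}=\Pi^\star_{kk}$. For $i>n_0$, apply Lemma~\ref{lem:match} to the errors in estimating $(\x_{i-\ell},\ldots,\x_{i-1},\s_i)$ from $\y^{i-1}$. Let $\bt_i$ be the resulting vector, and take $M_{k,i}=\Pi^\star_{kk}-\Cov(\bt_{k,i})$. Note that $\bt_{k,i}$ is a linear function of $\y^{i-1}$ and of user $k$'s own past inputs.

We show by induction that the lemma applies at each step and that, for a constant $c_1$ depending only on the channel,
\begin{equation}\label{eq:Mlarge}
 M_{k,i}\succeq(\mu_k-c_1)I\succ0 .
\end{equation}
Suppose that the construction has been carried out up to time $n\ge n_0$. Then
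\begin{equation}\label{eq:closedloop}
 \x^n=\mathcal K\x^n-\mathcal F_0\y^n+\bmm^n,
\end{equation}
where $\mathcal K$ and $\mathcal F_0$ are strictly causal, $\mathcal K$ does not mix different users, and $\|\mathcal K\|\le\ell b$. From the joint density of $(\x^n,\y^n)$,
\[
 \Cov(\x^n\mid\y^n)^{-1}=G_n^\top G_n+(I-\mathcal K)^\top\Cov(\bmm^n)^{-1}(I-\mathcal K).
\]
The first term is at least $c_0I$. The second is positive semidefinite, with norm at most $(1+\ell b)^2/(\min_k\mu_k-c_1)$. So $\Cov(\x^n\mid\y^n)\preceq c_0^{-1}I$, and this matrix differs from $(G_n^\top G_n)^{-1}$ by $O(1/P_{\min})$ in norm, uniformly in $n$.

The inverses of the compressions of the positive definite operator $\mathcal T$ converge strongly to $\mathcal T^{-1}$, and $\Xi$ is bounded and has finite rank. Hence the error covariance needed at time $n+1$ is within $\delta$ of its reference value, provided that $n_0\geq\ell$ and $P_0$ are large enough. Both choices depend only on the channel. The lemma applies, and $\Cov(\bt_{k,n+1})\preceq b^2c_0^{-1}I$. This gives \eqref{eq:Mlarge} with $c_1=\|\Theta_{xx}\|+b^2/c_0$.

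\emph{Rates.} Each $\x_i$ is independent of $\y^{i-1}$, and user $k$ has power exactly $P_k$. For $i>n_0$, \eqref{eq:targets} gives
\[
 Q_i+\Theta=\diag(\mu_1I,\ldots,\mu_KI,\ \Sigma_i+\Theta_{ss}).
\]
Since $\Sigma_{i+1}=\Ric(Q_i)$, the identity \eqref{eq:identity} becomes
\[
 \log\det\Psi_Y(Q_i)=2c_{[K]}+\log\det(\Sigma_i+\Theta_{ss})-\log\det(\Sigma_{i+1}+\Theta_{ss}).
\]
The sum over $i$ telescopes, and $0\preceq\Sigma_i\preceq c_0^{-1}\Xi\Xi^\top$. By Lemma~\ref{lem:converse}, $h(\y^n)-h(\e^n)=nc_{[K]}+O(1)$.

By \eqref{eq:closedloop}, the input law is a block scheme with $\bv=(I-\mathcal K)^{-1}\bmm^n$. Since $I-G_n\mathcal F$ has determinant one, the right-hand side of \eqref{eq:blockrates} equals $c_{[K]}$ for $\cS=[K]$.

For any other $\cS$, the determinant in \eqref{eq:blockrates} is at least
\[
 \det(G_{n,\cS}^\top G_{n,\cS})\prod_{k\in\cS}\prod_{i\le n}\det M_{k,i}.
\]
The matrix $G_{n,\cS}^\top G_{n,\cS}\succeq c_0I$ differs from the block Toeplitz matrix with symbol $G_\cS^*G_\cS$ by a bounded matrix of rank at most $d$. By Szeg\H{o}'s theorem and \eqref{eq:Mlarge}, the right-hand side of \eqref{eq:blockrates} is at least $c_\cS-\beta/P_{\min}$ for a suitable $\beta$. Lemma~\ref{lem:block} now proves (ii).

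The bounds in \eqref{eq:blockrates} before the limit define a polymatroid. So do their limits along a subsequence on which all of them converge, and Lemma~\ref{lem:block} applies along that subsequence with the same proof. A polymatroid contains a point that meets its sum constraint with equality. This proves (i).

\emph{The BC.} For large $P$, take $P_k=m_k\mu-\Tr\Theta_{kk}$ with $\mu$ from \eqref{eq:WF}. Then $\sum_kP_k=P$ and $c_{[K]}=\CWF(P)$. By Lemma~\ref{lem:block}, this sum rate is achievable on the BC.

For the converse, merge the receivers. It suffices to show that the feedback capacity of $G^\top$ is at most that of $G$. Run Algorithm~\ref{alg:SK} for $G^\top$ with $\w_{d+1}\sim\mathcal N(0,I)$. This is a block scheme with $K=1$ and energy $nP+O(1)$. By \eqref{eq:invariants} and \eqref{eq:w}, the outputs estimate $J^{n-d}\w_{d+1}$ with error covariance $I$. The mutual information is therefore at least $(n-d)\log|\det J|$, where $\log|\det J|$ is the feedback capacity of $G^\top$. The broadcast half of Lemma~\ref{lem:block}, applied to $G^\top$ with $K=1$, shows that this rate is achievable on $G$. By \eqref{eq:WF} it is at most $\CWF(P)$. This proves (iii), after increasing $P_0$ if necessary. \qed

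\subsection{Proof of Proposition~\ref{prop:generic}}
Let $d\ge1$ and $p>m$. For each set $\mathcal I$ of $m$ rows, the function $\pi_{\mathcal I}(\lambda)=\det(\lambda I-A)\det G^{\mathcal I}(\lambda)$ is the determinant of $\left(\begin{smallmatrix}\lambda I-A&-B\\ C^{\mathcal I}&D^{\mathcal I}\end{smallmatrix}\right)$, where the superscript selects those rows. It is a polynomial of degree at most $d$, and it vanishes at every zero of the channel. By the Cauchy--Binet formula,
\[
 \pi(\lambda):=\det(\lambda I-A)\det(I-\lambda A)\det\big(G(1/\lambda)^\top G(\lambda)\big)=\sum_{\mathcal I}\lambda^d\pi_{\mathcal I}(1/\lambda)\pi_{\mathcal I}(\lambda).
\]

Consider the following properties:
\begin{itemize}
\item the realization is minimal and $D$ is injective;
\item two specified polynomials $\pi_{\mathcal I}$ have no common root;
\item $\pi$ has $2d$ distinct roots, none of which is a root of $\det(I-\lambda A)$.
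\end{itemize}
Each is ensured by the nonvanishing of a polynomial in the parameters, namely a minor, a resultant, or a discriminant. These polynomials are all nonzero for the channel whose first $m$ rows form $I_m$ and whose only other nonzero entry is $G_{m+1,1}=1/(\lambda^d-\frac12)$. Indeed, for this channel two of the $\pi_{\mathcal I}$ are $\lambda^d-\frac12$ and $\pm1$, and $\pi=-\frac12(\lambda^{2d}-\frac92\lambda^d+1)$. So the properties hold for almost every channel.

They imply Assumption~\ref{ass:coupled}(a). On the unit circle, $\lambda^{-d}\pi=\sum_{\mathcal I}|\pi_{\mathcal I}|^2>0$, and the roots of $\pi$ come in reciprocal pairs. Hence exactly $d$ of them lie outside the circle, and each has a null vector $u_j\ne0$. When $d=0$ and $p\ge m$, condition (a) holds for almost every $D$ and (c) is empty.

Now replace $(B,D)$ by $(BT,DT)$ with $T$ invertible. This preserves minimality, condition (a), and the $\lambda_j$. It replaces $u_j$ by $T^{-1}u_j$ and $\Theta_\infty\succ0$ by $T^{-1}\Theta_\infty T^{-\top}$. For almost every $T$, all entries of these are nonzero, so (b) and (c) hold. By Fubini's theorem, a single $T$ works for almost every channel. The substitution is an invertible linear map of the parameters, so it preserves null sets. \qed

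\section{Conclusions}\label{sec:concl}
For Gaussian channels with a finite-dimensional state, SK schemes achieve the feedback capacity whether or not the feedback-independent component vanishes. Zeros in the closed unit disc limit the rank of that component. When there are none, it has full rank at high power and the capacity is given by water-filling. For almost every stable channel with more outputs than inputs, separate users then attain the cooperative sum capacity exactly, on the MAC and on the transposed BC.

Several cases are not settled here. For $0<\gamma<m$, Theorem~\ref{thm:law} only bounds the rank of $M$. The threshold in Theorem~\ref{thm:multi} is finite but not explicit, and the sum capacity below it is unknown. The theorem also does not cover the MAC with colored noise and a single receive antenna, where $M$ is singular at every power.

\end{document}
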